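\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Monotone convolution of triangular arrays]{The monotone Bercovici--Pata theorem for non-identically distributed arrays}
\author{Claude}
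\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 30D05, 46L54, 60B10, 60F05}

\begin{document}

\begin{abstract}
Anshelevich and Williams brought monotone convolution into the Bercovici--Pata correspondence for identically distributed summands. Without that hypothesis the correspondence fails, and every probability measure is a monotone limit of some infinitesimal array. We recover it by taking the order of the summands into account. For an infinitesimal array with balanced centering constants, a normalization which does not affect classical sums, classical convergence is equivalent to monotone convergence for almost all orderings of the rows, and also for a positive proportion of them. For an arbitrary infinitesimal array, a limit attained by a positive proportion of orderings is monotonically infinitely divisible, and unless it is a Cauchy law or a point mass, the array must be balanced. The threshold of a positive proportion is optimal. In a prescribed order, the correspondence holds at the level of partial sums. No moment assumptions are made.
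\end{abstract}

\maketitle

\section{Introduction}

We begin with a consequence of our results that involves only compositions of analytic maps. Let $\A$ be the set of analytic self-maps $F$ of the upper half-plane $\C^+$ with $F(iy)/(iy)\to1$ as $y\to\infty$. Call $F\in\A$ \emph{infinitely divisible} if it has compositional roots of every order in $\A$. By \cite[Proposition~3.8]{Bel}, such an $F$ is the time-one map of a unique continuous semigroup $\{F_t\}\subset\A$. This semigroup solves $\partial_tF_t=\Phi(F_t)$ for an analytic function $\Phi$, the \emph{generator} of $F$.

Throughout, $k_n\to\infty$, $\pi$ is a permutation of $\{1,\dots,k_n\}$, and $\Prob$ is the uniform distribution on these permutations. A convergence holds \emph{for a positive proportion of orderings} if it holds uniformly over $\pi\in A_n$ for some sets $A_n$ with $\liminf\Prob(A_n)>0$. It holds \emph{for almost all orderings} if one can take $\Prob(A_n)\to1$; this is convergence in probability.

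\begin{corollary}\label{Cor:Functions}
Let $g_{n,1},\dots,g_{n,k_n}\in\A$ satisfy $\max_j\abs{g_{n,j}(i)-i}\to0$, and let $F\in\A$ not be of the form $z+c$. The following are equivalent, with convergence uniform on compact sets.
\begin{enumerate}
\item[(a)] $g_{n,\pi(1)}\circ\dots\circ g_{n,\pi(k_n)}\to F$ for a positive proportion of orderings.
\item[(b)] The same holds for almost all orderings.
\item[(c)] $F$ is infinitely divisible and, with $\Phi$ its generator,
\[
\sum_j\bigl(g_{n,j}(z)-z\bigr)\to\Phi(z),\qquad \sum_j\abs{g_{n,j}(i)-i}^2\to0 .
\]
\end{enumerate}
\end{corollary}

The background is probabilistic. Bercovici and Pata \cite{BP99} proved that the $k_n$-th powers of probability measures $\mu_n$ converge for one of the classical, free and Boolean convolutions $\ast,\boxplus,\uplus$ exactly when they converge for the other two. The limits $\nu_\ast^{\gamma,\sigma},\nu_\boxplus^{\gamma,\sigma},\nu_\uplus^{\gamma,\sigma}$ share their L\'evy--Khintchine parameters. Anshelevich and Williams \cite{AW} added Muraki's monotone convolution $\rhd$ \cite{Mur} to this list, with limit $\nu_\rhd^{\gamma,\sigma}$. Recently Soong and Hasebe \cite{SH} showed that every weak limit of $\mu_n^{\rhd k_n}$ is of this form, as conjectured in \cite{FHS}. They also filled a gap in a tightness lemma of \cite{AW}.

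The natural setting for such theorems is an \emph{infinitesimal array}: probability measures $\mu_{n,j}$, $1\le j\le k_n$, on $\R$ such that $\max_j\mu_{n,j}(\abs{x}>\eps)\to0$ for each $\eps>0$. For $\ast,\boxplus,\uplus$ the correspondence extends to this setting \cite{BP00,CG,Wang}. For $\rhd$ it does not \cite[Proposition~6.37]{FHS}, \cite[Introduction]{HH}. In fact \emph{every} probability measure is a limit of $\mu_{n,1}\rhd\dots\rhd\mu_{n,k_n}$ for some infinitesimal array \cite[Theorem~1.2]{SH}.

Since $\rhd$ is not commutative, a row has $k_n!$ monotone convolutions
\[
\mu_n^\pi=\mu_{n,\pi(1)}\rhd\mu_{n,\pi(2)}\rhd\dots\rhd\mu_{n,\pi(k_n)},
\]
and we consider them together. Put
\[
b_{n,j}=\int_\R\frac{x}{1+x^2}\,d\mu_{n,j}(x),\qquad \bar b_n=\frac1{k_n}\sum_jb_{n,j},
\]
and call the array \emph{balanced} if $\sum_j(b_{n,j}-\bar b_n)^2\to0$. Arrays with identically distributed rows and arrays of symmetric measures are balanced. Moreover, every infinitesimal array can be balanced by small translations which leave the classical and free convolutions of its rows unchanged (Remark~\ref{Rem:Balance}).

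\begin{theorem}\label{Thm:Main}
Let $\{\mu_{n,j}\}$ be a balanced infinitesimal array, $\gamma\in\R$, and $\sigma$ a finite positive measure on $\R$. The following are equivalent, all limits of measures being weak.
\begin{enumerate}
\item[(a)] $\mu_{n,1}\ast\dots\ast\mu_{n,k_n}\to\nu_\ast^{\gamma,\sigma}$.
\item[(b)] $\mu_{n,1}\boxplus\dots\boxplus\mu_{n,k_n}\to\nu_\boxplus^{\gamma,\sigma}$.
\item[(c)] $\mu_{n,1}\uplus\dots\uplus\mu_{n,k_n}\to\nu_\uplus^{\gamma,\sigma}$.
\item[(d)] $\mu_n^\pi\to\nu_\rhd^{\gamma,\sigma}$ for almost all orderings.
\item[(d$'$)] $\mu_n^\pi\to\nu_\rhd^{\gamma,\sigma}$ for a positive proportion of orderings.
\item[(d$''$)] $\frac1{k_n!}\sum_\pi\mu_n^\pi\to\nu_\rhd^{\gamma,\sigma}$.
\item[(e)] $\sum_j\frac{x^2}{1+x^2}\,d\mu_{n,j}(x)\to\sigma$ and $\sum_jb_{n,j}\to\gamma$.
\end{enumerate}
\end{theorem}

For identically distributed rows, (d), (d$'$) and (d$''$) coincide and this is the main theorem of \cite{AW}. (Infinitesimality is then automatic; for $\rhd$ see \cite[Section~3]{SH}.)

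The next theorem assumes neither balance nor anything about the limit. It extends the Khintchine theorem of \cite{SH} to all infinitesimal arrays, and shows that balance is necessary. By a \emph{Cauchy law} we always mean a Cauchy distribution or a point mass.

\begin{theorem}\label{Thm:Khintchine}
Let $\nu$ be a probability measure on $\R$.
\begin{enumerate}
\item Suppose that $\{\mu_{n,j}\}$ is infinitesimal and $\mu_n^\pi\to\nu$ for a positive proportion of orderings. Then $\nu$ is $\rhd$-infinitely divisible, say $\nu=\nu_\rhd^{\gamma,\sigma}$. Unless $\nu$ is a Cauchy law, the array is balanced and all the assertions of Theorem~\ref{Thm:Main} hold.
\item For any sequence $p_n\to0$, there is an infinitesimal array such that $\mu_n^\pi\to\nu$ uniformly on sets $A_n$ with $\Prob(A_n)\ge p_n$ for all large $n$.
\end{enumerate}
\end{theorem}

Thus, for every limit other than a Cauchy law, (d) is equivalent to (a) together with balance. Cauchy laws are a true exception. For them, (a) and (d) are equivalent as soon as $\sum_jb_{n,j}^2$ is bounded, and both implications can fail otherwise (Section~\ref{Sec:Unbalanced}). We do not give a criterion for (d) in this last regime.

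If the order is prescribed, the correspondence holds for every infinitesimal array, provided one keeps track of partial sums. Generating families and their Loewner chains are defined in Section~\ref{Sec:Loewner}.

\begin{theorem}\label{Thm:Order}
Let $\{\mu_{n,j}\}$ be an infinitesimal array. For $\star\in\{\ast,\boxplus,\uplus,\rhd\}$ and $0\le t\le1$ put $\mu_n^\star(t)=\mu_{n,1}\star\dots\star\mu_{n,\lfloor k_nt\rfloor}$. Suppose that for one choice of $\star$, $\mu_n^\star(t)$ converges in the L\'evy metric, uniformly in $t$, to a weakly continuous family. Then this holds for all four. Moreover, there is a generating family $(\gamma_t,\sigma_t)$ such that the limit is $\nu_\star^{\gamma_t,\sigma_t}$ for $\star\ne\rhd$, while for $\star=\rhd$ it is given by the Loewner chain of $(\gamma_t,\sigma_t)$.
\end{theorem}

The limits in Theorem~\ref{Thm:Order} were constructed by Hasebe, Hotta and Murayama \cite{HHM}, who proved that classical and monotone convolution hemigroups correspond homeomorphically. Theorem~\ref{Thm:Order} is the counterpart of their result for arrays, whose entries need not belong to any hemigroup. The idea that most orderings of a noncommutative product should obey a Lie--Trotter formula is due to Anshelevich and Pritchett \cite{AP} and Anshelevich and Nguyen \cite{AN}, who give sufficient conditions for products of exponentials in matrix and Banach algebras. The Schwarz--Pick lemma, on which our estimates rest, is also the tool of \cite{SH}.

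The main difficulty is to deduce anything about the array from the convergence of $\mu_n^\pi$. The orbit of a point under the successive factors may travel arbitrarily far and return, as it does in the examples of \cite{SH}. We deal with this in two steps. First we dilate the array to the scale at which its total size equals one. There the composition is close to the identity, and this shows that only the fluctuation of the centering constants can carry an orbit far away. Then we compare an ordering with its cyclic rotations. If the fluctuation persists, the limit must commute with translations, and so is a Cauchy law.

Section~2 collects the preliminaries. Section~3 contains the proofs of the results stated above. Section~4 treats unbalanced arrays, for which a Brownian bridge appears in the limit.

\section{Preliminaries}

\subsection{Transforms and distributions}

For a probability measure $\mu$ on $\R$ let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $F_\mu=1/G_\mu$. A \emph{pair} $(\gamma,\sigma)$ consists of a real number and a finite positive measure on $\R$, whose mass we denote by $\norm\sigma$. Put
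\[
\Phi^{\gamma,\sigma}(z)=-\gamma+\int_\R\frac{1+xz}{x-z}\,d\sigma(x),\qquad z\in\C^+ .
\]
The maps $\mu\mapsto F_\mu$ and $(\gamma,\sigma)\mapsto z+\Phi^{\gamma,\sigma}(z)$ are both bijections onto $\A$. In particular $\Im F(z)\ge\Im z$ for $F\in\A$. Monotone convolution is defined by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$, and Boolean convolution by adding the functions $F_\mu(z)-z$. The Cauchy laws are the measures with $F_\mu(z)=z+c$, $\Im c\ge0$.

The measure $\nu_\uplus^{\gamma,\sigma}$ has $F$-transform $z+\Phi^{\gamma,\sigma}(z)$, the measure $\nu_\boxplus^{\gamma,\sigma}$ has Voiculescu transform $-\Phi^{\gamma,\sigma}$, and $\nu_\ast^{\gamma,\sigma}$ has characteristic function
\[
\exp\Bigl(i\gamma u+\int_\R\Bigl(e^{iux}-1-\frac{iux}{1+x^2}\Bigr)\frac{1+x^2}{x^2}\,d\sigma(x)\Bigr).
\]

We use the following standard facts; see \cite[Section~5]{BV} and \cite[Section~2]{SH}. Weak convergence $\mu_n\to\mu$ is equivalent to $F_{\mu_n}\to F_\mu$, either pointwise or locally uniformly. Likewise $\Phi^{\gamma_n,\sigma_n}\to\Phi^{\gamma,\sigma}$ if and only if $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ weakly. A family of probability measures is tight if and only if $F_\mu(iy)/(iy)\to1$ uniformly over the family as $y\to\infty$.

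\begin{theorem}[\cite{GK}, \cite{BP00}, \cite{CG}, {\cite[Theorem~5.3]{Wang}}]\label{Thm:Known}
If the rows of an infinitesimal array converge weakly under one of $\ast,\boxplus,\uplus$, then there is a pair $(\gamma,\sigma)$ such that they converge to $\nu_\star^{\gamma,\sigma}$ for each $\star\in\{\ast,\boxplus,\uplus\}$.
\end{theorem}

\begin{lemma}\label{Lem:Cancel}
A probability measure $\beta$ is determined by $\alpha$ and $\alpha\rhd\beta$. If the families $\{\alpha_\iota\}$ and $\{\alpha_\iota\rhd\beta_\iota\}$ are tight, so is $\{\beta_\iota\}$.
\end{lemma}

\begin{proof}
By \cite[Section~5]{BV}, the maps $F_{\alpha_\iota}$ have analytic right inverses on a common cone $\Omega=\{\Im z>\max(\abs{\Re z},M)\}$, and $F_{\alpha_\iota}^{-1}(z)/z\to1$ uniformly as $z\to\infty$ in $\Omega$. Choose $y_0$ so that $F_{\alpha_\iota\rhd\beta_\iota}(iy)\in\Omega$ for all $\iota$ and $y>y_0$. The identity
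\[
F_{\beta_\iota}(iy)=F_{\alpha_\iota}^{-1}\bigl(F_{\alpha_\iota\rhd\beta_\iota}(iy)\bigr)
\]
holds for large $y$, because $F_{\alpha_\iota}$ is injective near infinity in any cone. By analyticity it holds for all $y>y_0$, and both claims follow.
\end{proof}

\subsection{Monotone convolution semigroups and Loewner chains}\label{Sec:Loewner}

For each pair, the equation $\partial_tF_t=\Phi^{\gamma,\sigma}(F_t)$, $F_0(z)=z$, defines a semigroup in $\A$, and $\nu_\rhd^{\gamma,\sigma}$ is the measure with $F$-transform $F_1$. These are exactly the $\rhd$-infinitely divisible measures, and $\nu_\rhd^{\gamma,\sigma}$ determines $(\gamma,\sigma)$ \cite{Mur,Bel}. In particular, $\nu_\rhd^{\gamma,\sigma}$ is a Cauchy law exactly when $\Phi^{\gamma,\sigma}$ is constant.

A \emph{generating family} is a family of pairs $(\gamma_t,\sigma_t)_{0\le t\le1}$ starting from $(0,0)$, with $\sigma_t$ nondecreasing and with $\gamma_t$ and $\norm{\sigma_t}$ continuous. Let $H$ be the measure on $\R\times[0,1]$ with $H(\,\cdot\times[0,t])=\sigma_t$. By \cite[Section~1.6.2]{HHM}, there is a unique family $f_{s,t}\in\A$, $0\le s\le t\le1$, which is continuous in $(s,t)$ and satisfies $f_{t,t}(z)=z$, $f_{s,t}\circ f_{t,u}=f_{s,u}$, and
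\begin{equation}\label{Eq:Loewner}
f_{s,t}(z)=z-(\gamma_t-\gamma_s)+\int_{\R\times[s,t]}\frac{1+xf_{r,t}(z)}{x-f_{r,t}(z)}\,dH(x,r).
\end{equation}
The \emph{Loewner chain} of the generating family is $(f_{0,t})$, viewed as a family of $F$-transforms. For the family $(t\gamma,t\sigma)$ we have $f_{s,t}=F_{t-s}$, and only this case is needed for Theorems~\ref{Thm:Main} and~\ref{Thm:Khintchine}.

\subsection{A product estimate}

For $\Phi=\Phi^{\gamma,\sigma}$ we have $\Phi(i)=-\gamma+i\norm\sigma$. Put
\[
h(z)=\frac{\Im\Phi(z)}{\Im z}=\int_\R\frac{1+x^2}{\abs{x-z}^2}\,d\sigma(x).
\]
Since $\Phi(z)-\Phi(w)=(z-w)\int\frac{1+x^2}{(x-z)(x-w)}\,d\sigma(x)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:CS}
\abs{\Phi(z)-\Phi(w)}\le\abs{z-w}\sqrt{h(z)h(w)} .
\end{equation}
For each compact $K\subset\C^+$ there is therefore a constant $C$, depending only on $K$, such that for $z,w\in K$
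\begin{equation}\label{Eq:Local}
\begin{gathered}
C^{-1}\norm\sigma\le h(z)\le C\norm\sigma,\qquad\abs{\Phi(z)+\gamma}\le C\norm\sigma,\\
\abs{\Phi(z)-\Phi(w)}\le C\norm\sigma\abs{z-w}.
\end{gathered}
\end{equation}
Also, for $r\ge1$,
\begin{equation}\label{Eq:Scale}
h(ir)\le\norm\sigma\le r^2h(ir),\qquad\sigma(\abs x>r)\le2h(ir).
\end{equation}

Let $\rho$ be the hyperbolic distance on $\C^+$. Analytic self-maps of $\C^+$ do not increase it, and $\rho(z,w)\le\abs{z-w}/\min(\Im z,\Im w)$.

\begin{lemma}\label{Lem:Product}
Let $F_j=z+\Phi_j$ with $\Phi_j=\Phi^{\gamma_j,\sigma_j}$, $1\le j\le k$, and put
\[
F=F_1\circ\dots\circ F_k,\qquad S=\sum_j\norm{\sigma_j},\qquad\Gamma=\max_{l\le m}\abs{\gamma_l+\dots+\gamma_m}.
\]
Suppose that $S,\Gamma\le L$, and let $K\subset\C^+$ be compact. There is a constant $C$, depending only on $K$ and $L$, such that for $z\in K$
\begin{enumerate}
\item[(i)] $S\le C(\Im F(z)-\Im z)$;
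\item[(ii)] $\bigl|F(z)-z+\sum_j\gamma_j\bigr|\le CS$;
\item[(iii)] $\bigl|F(z)-z-\sum_j\Phi_j(z)\bigr|\le CS(S+\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_k=z$, $z_{j-1}=F_j(z_j)$, and $w_j=i-(\gamma_{j+1}+\dots+\gamma_k)$. The points $w_j$ lie in $i+[-L,L]$, and $F_j(w_j)-w_{j-1}=\Phi_j(w_j)+\gamma_j$. By \eqref{Eq:Local},
\[
\rho(z_{j-1},w_{j-1})\le\rho(z_j,w_j)+\rho(F_j(w_j),w_{j-1})\le\rho(z_j,w_j)+C\norm{\sigma_j}.
\]
Hence all the $z_j$ lie in a compact set depending only on $K$ and $L$. Apply \eqref{Eq:Local} on this set to the identity $F(z)-z=\sum_j\Phi_j(z_j)$. This gives (i) and (ii), and in the same way $\abs{z_j-z}\le\Gamma+CS$. The last inequality in \eqref{Eq:Local} then gives (iii).
\end{proof}

\subsection{Random permutations}

Given $x_1,\dots,x_k\in\C$, $k\ge2$, with mean $\bar x$ and a uniform permutation $\pi$, put $Y_m=\sum_{j\le m}(x_{\pi(j)}-\bar x)$. Then
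\begin{equation}\label{Eq:Variance}
\E\abs{Y_m}^2=\frac{m(k-m)}{k(k-1)}\sum_j\abs{x_j-\bar x}^2 .
\end{equation}

\begin{lemma}\label{Lem:Maximal}
For $1\le\ell\le k$ we have $\E\max_{m\le\ell}\abs{Y_m}^2\le32\,\frac\ell k\sum_j\abs{x_j}^2$.
\end{lemma}

\begin{proof}
The sequence $Y_m/(k-m)$, $m<k$, is a martingale. For $\ell\le k/2$, Doob's inequality and \eqref{Eq:Variance} give the bound with $16$ in place of $32$. For $\ell>k/2$, apply that case to $\pi$ and to its reversal.
\end{proof}

We also need two classical limit theorems for sequences of real populations.

\begin{theorem}\label{Thm:Sampling}
$ $
\begin{enumerate}
\item \textup{(\cite{ER,Hajek})} If $\ell\le k/2$ and $\max_j\abs{x_j-\bar x}/\sqrt{\Var Y_\ell}\to0$, then $Y_\ell/\sqrt{\Var Y_\ell}$ is asymptotically standard normal.
\item \textup{(\cite[Theorem~24.1]{Bil})} If $\max_j\abs{x_j-\bar x}\to0$ and $\sum_j(x_j-\bar x)^2\to v\in(0,\infty)$, then the process $(Y_{\lfloor kt\rfloor})_{0\le t\le1}$ converges in distribution to $\sqrt v\,B$, where $B$ is a standard Brownian bridge.
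\end{enumerate}
\end{theorem}

By Lemma~\ref{Lem:Maximal}, part (2) also holds for $v=0$.

\section{Limit theorems for monotone convolution on $\R$}

Fix an infinitesimal array. Write $F_{n,j}=F_{\mu_{n,j}}=z+\Phi_{n,j}$, and let $(\gamma_{n,j},\sigma_{n,j})$ and $h_{n,j}$ be the pair and the function attached to $\Phi_{n,j}$. Infinitesimality is equivalent to
\[
\eps_n:=\max_j\abs{\Phi_{n,j}(i)}\to0 ,
\]
and assertion (c) of Theorem~\ref{Thm:Main} says that $\sum_j\Phi_{n,j}\to\Phi^{\gamma,\sigma}$. Put
\[
S_n=\sum_j\norm{\sigma_{n,j}},\qquad D_n=\Bigl|\sum_j\gamma_{n,j}\Bigr|,\qquad V_n=\sum_j\gamma_{n,j}^2 .
\]
The letter $C$ denotes constants independent of $n$.

\subsection{Prescribed order}

For $0\le s\le t\le1$, let $F^n_{s,t}$ be the composition of the maps $F_{n,j}$ with $k_ns<j\le k_nt$, written with indices increasing from left to right. Let $\Phi^n_t=\sum_{j\le k_nt}\Phi_{n,j}$.

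\begin{proposition}\label{Prop:Forward}
Let $(\gamma_t,\sigma_t)$ be a generating family, and suppose that $\Phi^n_t(z)\to\Phi_t(z):=\Phi^{\gamma_t,\sigma_t}(z)$ uniformly in $t$ and locally uniformly in $z$. Then $F^n_{0,t}(z)\to f_{0,t}(z)$ in the same sense.
\end{proposition}

\begin{proof}
Fix a compact $K\subset\C^+$. The set $K'$ of all points $f_{s,t}(z)$, $z\in K$, is compact. Let $\omega(\delta)$ be the supremum of
\[
\abs{\gamma_t-\gamma_s}+\norm{\sigma_t-\sigma_s}+\abs{f_{s,t}(w)-w}
\]
over $w\in K'$ and $0\le t-s\le\delta$. Then $\omega(\delta)\to0$ as $\delta\to0$.

Taking $z=i$ in the hypothesis, we see that the partial sums of $\gamma_{n,j}$ and $\norm{\sigma_{n,j}}$ converge uniformly to $\gamma_t$ and $\norm{\sigma_t}$. So Lemma~\ref{Lem:Product}(iii) gives, uniformly for $w\in K'$ and $t-s\le\delta$,
\[
\abs{F^n_{s,t}(w)-w-(\Phi_t-\Phi_s)(w)}\le C\omega(\delta)\norm{\sigma_t-\sigma_s}+o(1).
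\]
By \eqref{Eq:Loewner} and \eqref{Eq:Local}, $f_{s,t}$ satisfies the same bound without the term $o(1)$.

For $z\in K$, put $t_l=lt/N$ and $w_l=f_{t_l,t}(z)$. The points $F^n_{0,t_l}(w_l)$, $0\le l\le N$, lead from $f_{0,t}(z)$ to $F^n_{0,t}(z)$. Since $F^n_{0,t_{l-1}}$ does not increase $\rho$,
\begin{align*}
\rho\bigl(F^n_{0,t}(z),f_{0,t}(z)\bigr)&\le\sum_{l=1}^N\rho\bigl(F^n_{t_{l-1},t_l}(w_l),f_{t_{l-1},t_l}(w_l)\bigr)\\
&\le C\omega(1/N)\norm{\sigma_1}+N\cdot o(1).
\end{align*}
Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proposition}\label{Prop:Backward}
Suppose that $\mu_n^\rhd(t)$ converges uniformly in $t$ to a weakly continuous family $m_t$. Then the hypothesis of Proposition~\ref{Prop:Forward} holds for some generating family.
\end{proposition}

\begin{proof}
The measures $\mu_n^\rhd(t)$ form a tight family. By Lemma~\ref{Lem:Cancel}, so do the measures with $F$-transforms $F^n_{s,t}$. If $s_n\le t_n$ and $(s_n,t_n)\to(s,t)$, every cluster point $g$ of $F^n_{s_n,t_n}$ satisfies $F_{m_s}\circ g=F_{m_t}$. By the same lemma, this equation has only one solution $g=g_{s,t}$ in $\A$, and $g_{t,t}(z)=z$. It follows that $g_{s,t}$ is continuous in $(s,t)$ and that $F^n_{s,t}\to g_{s,t}$ uniformly in $(s,t)$.

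Fix a compact $K\subset\C^+$. All the points $F^n_{s,t}(z)$, $z\in K$, lie in one compact set, and
\[
\omega(\delta):=\sup\{\abs{g_{s,t}(z)-z}:z\in K,\ t-s\le\delta\}\to0\qquad(\delta\to0).
\]
We have
\begin{equation}\label{Eq:Orbit}
F^n_{s,t}(z)-z=\sum_{k_ns<j\le k_nt}\Phi_{n,j}(z_j),\qquad z_j=F^n_{j/k_n,t}(z).
\end{equation}
Imaginary parts for $(s,t)=(0,1)$ and \eqref{Eq:Local} show that $S_n$ is bounded. Now apply \eqref{Eq:Orbit} to the intervals between the points $t_l=lt/N$, and replace each $z_j$ by $z$ using \eqref{Eq:Local}. We get
\[
\limsup_n\sup_{t,\,z\in K}\Bigl|\Phi^n_t(z)-\sum_{l=1}^N\bigl(g_{t_{l-1},t_l}(z)-z\bigr)\Bigr|\le C\omega(1/N).
\]
So $\Phi^n_t(z)$ converges, uniformly on $[0,1]\times K$, to a continuous function $\Phi_t(z)$.

It remains to see that the measures $\sum_j\sigma_{n,j}$ are tight; then $\Phi_t=\Phi^{\gamma_t,\sigma_t}$ for a generating family. Take $z=iy$ and $(s,t)=(0,1)$ in \eqref{Eq:Orbit}. For large $y$, tightness gives $\abs{z_j-iy}\le y$ for all $n$ and $j$, whence $h_{n,j}(iy)\le4h_{n,j}(z_j)$. By \eqref{Eq:Scale},
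\[
\sum_j\sigma_{n,j}(\abs x>y)\le8\sum_jh_{n,j}(z_j)\le8\Bigl(\frac{\Im F^n_{0,1}(iy)}{y}-1\Bigr),
\]
and this tends to $0$ uniformly in $n$ as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Order}]
Uniform convergence of $\mu_n^\star(t)$ to a continuous family $m_t$ is equivalent to $\mu_n^\star(t_n)\to m_t$ whenever $t_n\to t$. Apply Theorem~\ref{Thm:Known} to the rows truncated at $\lfloor k_nt_n\rfloor$ and padded with $\delta_0$. It shows that the cases $\ast,\boxplus,\uplus$ are equivalent, with the same pairs $(\gamma_t,\sigma_t)$. The case $\uplus$ is the hypothesis of Proposition~\ref{Prop:Forward}. By Propositions~\ref{Prop:Forward} and~\ref{Prop:Backward}, it is equivalent to the case $\rhd$.
\end{proof}

\subsection{Random order}

We first express balance in terms of the pairs. Since $b_{n,j}=-\Re\bigl(1/F_{n,j}(i)\bigr)$,
\begin{equation}\label{Eq:b}
b_{n,j}=\frac{\gamma_{n,j}}{\gamma_{n,j}^2+(1+\norm{\sigma_{n,j}})^2},\qquad\text{so}\qquad\sum_jb_{n,j}^2=(1+o(1))V_n .
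\end{equation}

\begin{lemma}\label{Lem:Balance}
If $V_n\to0$, the array is balanced. If the array is balanced, then $V_n=o(1+S_n+D_n)$, and assertions \textup{(c)} and \textup{(e)} of Theorem~\ref{Thm:Main} are equivalent.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Eq:b}. Let $\psi(x)=x/(1+x^2)$, so that $\psi'\ge0.7$ on $[-\frac13,\frac13]$. Once $\eps_n\le\frac13$, \eqref{Eq:b} gives $\abs{b_{n,j}-\psi(\gamma_{n,j})}\le\norm{\sigma_{n,j}}$, and hence
\[
\abs{\gamma_{n,j}-\gamma_{n,l}}\le2\bigl(\abs{b_{n,j}-b_{n,l}}+\norm{\sigma_{n,j}}+\norm{\sigma_{n,l}}\bigr).
\]
Square this and sum over $j$ and $l$. As $D_n^2/k_n\le\eps_nD_n$, we obtain
\[
V_n\le12\sum_j(b_{n,j}-\bar b_n)^2+12\eps_nS_n+\eps_nD_n,
\]
which proves the second claim.

Let $\tilde\Phi_{n,j}$ be the function of the pair $(b_{n,j},\tilde\sigma_{n,j})$, where $d\tilde\sigma_{n,j}=\frac{x^2}{1+x^2}\,d\mu_{n,j}$. Then (e) says that $\sum_j\tilde\Phi_{n,j}\to\Phi^{\gamma,\sigma}$. A direct computation gives
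\[
\tilde\Phi_{n,j}(z)=\int\frac{xz}{x-z}\,d\mu_{n,j}(x)=\frac{z\,\Phi_{n,j}(z)}{F_{n,j}(z)},\qquad\Phi_{n,j}-\tilde\Phi_{n,j}=\frac{\Phi_{n,j}^2}{F_{n,j}} .
\]
For fixed $z$, $F_{n,j}(z)\to z$ uniformly in $j$. So it suffices to show that $\sum_j\abs{\Phi_{n,j}(z)}^2\to0$ under (c), and that $\sum_j|\tilde\Phi_{n,j}(z)|^2\to0$ under (e). Under (c), $S_n$ and $D_n$ are bounded, so $V_n\to0$, and the first sum is at most $C(V_n+\eps_nS_n)$. Under (e), $k_n\bar b_n^2\to0$, so $\sum_jb_{n,j}^2\to0$ by balance. Also $\sum_j\norm{\tilde\sigma_{n,j}}^2\to0$, and \eqref{Eq:Local} handles the second sum.
\end{proof}

\begin{remark}\label{Rem:Balance}
Every infinitesimal array can be balanced. Let $\beta_{n,j}(t)=\int\psi(x+t)\,d\mu_{n,j}(x)$. For large $n$ we have $\beta_{n,j}'\ge\frac12$ on $[-\frac13,\frac13]$ for all $j$. So for $b$ between $\min_jb_{n,j}$ and $\max_jb_{n,j}$, the equation $\beta_{n,j}(t)=b$ has a solution $t_{n,j}(b)$, continuous in $b$, with $\abs{t_{n,j}(b)}\le4\max_l\abs{b_{n,l}}$. The sum $\sum_jt_{n,j}(b)$ is nonpositive at one end of this interval and nonnegative at the other, so it vanishes for some $b$. Translating $\mu_{n,j}$ by $t_{n,j}(b)$ makes all the $b_{n,j}$ equal. It changes neither the classical nor the free convolution of the row.
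\end{remark}

\begin{proposition}\label{Prop:Sufficient}
If $\sum_j\Phi_{n,j}\to\Phi^{\gamma,\sigma}$ and $V_n\to0$, then $\mu_n^\pi\to\nu_\rhd^{\gamma,\sigma}$ for almost all orderings.
\end{proposition}

\begin{proof}
Put $\Psi_{n,j}=\Phi_{n,j}+\gamma_{n,j}$. By \eqref{Eq:Local}, $\sum_j\abs{\Psi_{n,j}(z)}^2\le C\eps_nS_n\to0$, and all partial sums of the $\Psi_{n,j}$ are uniformly Lipschitz on compact sets. So by Lemma~\ref{Lem:Maximal}, for every compact $K\subset\C^+$,
\begin{equation}\label{Eq:LLN}
\sup_{t,\,z\in K}\Bigl|\sum_{j\le k_nt}\Psi_{n,\pi(j)}(z)-t\Phi^{0,\sigma}(z)\Bigr|\to0\quad\text{in probability.}
\end{equation}
This did not use $V_n\to0$. With that hypothesis, the same lemma shows that $\sum_{j\le k_nt}\gamma_{n,\pi(j)}\to t\gamma$ uniformly in $t$, in probability. Hence there are sets $A_n$ with $\Prob(A_n)\to1$ such that, for any choice of $\pi_n\in A_n$, the reordered array satisfies the hypothesis of Proposition~\ref{Prop:Forward} for the family $(t\gamma,t\sigma)$.
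\end{proof}

We turn to the converse, and write $F_n^\pi=F_{\mu_n^\pi}$. The following a priori estimate is the first of its two steps.

\begin{proposition}\label{Prop:Apriori}
Suppose that $\Prob(A_n)\ge\delta>0$ and that the family $\{\mu_n^\pi:\pi\in A_n,\ n\ge1\}$ is tight. Let $\Lambda_n=S_n+D_n+V_n$.
\begin{enumerate}
\item Along any subsequence on which $\Lambda_n\to\infty$, we have $S_n+D_n=o(V_n)$.
\item If $\Lambda_n$ is bounded, the measures $\sum_j\sigma_{n,j}$ are tight.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\ge1$, let $S_n(r),D_n(r),V_n(r),\Lambda_n(r)$ be the corresponding quantities for the dilated maps $F_{n,j}(rz)/r$. Thus $S_n(r)=\sum_jh_{n,j}(ir)$ and
\[
D_n(r)=\frac1r\Bigl|\sum_j\Re\Phi_{n,j}(ir)\Bigr|,\qquad V_n(r)=\frac1{r^2}\sum_j\bigl(\Re\Phi_{n,j}(ir)\bigr)^2 .
\]
By \eqref{Eq:CS}, $\abs{\Phi_{n,j}(ir)-\Phi_{n,j}(i)}\le r\sqrt{\norm{\sigma_{n,j}}h_{n,j}(ir)}$. Together with \eqref{Eq:Scale} and the Cauchy--Schwarz and Minkowski inequalities, this gives
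\begin{equation}\label{Eq:Compare}
\begin{gathered}
S_n(r)\le S_n\le r^2S_n(r),\qquad\abs{D_n-rD_n(r)}\le r\sqrt{S_nS_n(r)},\\
\bigl|\sqrt{V_n}-r\sqrt{V_n(r)}\bigr|\le r\sqrt{\eps_nS_n(r)} .
\end{gathered}
\end{equation}

We claim that, along any subsequence,
\begin{equation}\label{Eq:Claim}
r_n\to\infty\ \text{ and }\ \Lambda_n(r_n)=O(1)\quad\Longrightarrow\quad S_n(r_n)+D_n(r_n)\to0 .
\end{equation}
Indeed, consider the row dilated by $r_n$ and taken in the order $\pi$. Its quantity $\Gamma$ from Lemma~\ref{Lem:Product} is at most $D_n(r_n)+2\max_m\abs{Y_m}$, where $Y_m$ is formed from the constants $\gamma$ of the dilated maps. By Lemma~\ref{Lem:Maximal}, $\E\Gamma$ is bounded, so there is a constant $L$ with $\Prob(\Gamma>L)<\delta$ for all $n$. Choose $\pi_n\in A_n$ with $\Gamma\le L$. The composition of the dilated row in this order sends $i$ to $F_n^{\pi_n}(ir_n)/r_n$, which tends to $i$ by tightness. Lemma~\ref{Lem:Product}(i) gives $S_n(r_n)\to0$, and then (ii) gives $D_n(r_n)\to0$.

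To prove (1), note that for fixed $n$ the function $\Lambda_n(r)$ is continuous and tends to $0$ as $r\to\infty$. When $\Lambda_n>1$ we may therefore choose $r_n>1$ with $\Lambda_n(r_n)=1$. By \eqref{Eq:Compare}, $\Lambda_n\le Cr_n^2$, so $r_n\to\infty$. By \eqref{Eq:Claim}, $S_n(r_n)+D_n(r_n)\to0$, and so $V_n(r_n)\to1$. Returning to \eqref{Eq:Compare},
\begin{gather*}
S_n\le r_n^2S_n(r_n)=o(r_n^2),\qquad D_n\le r_nD_n(r_n)+r_n^2S_n(r_n)=o(r_n^2),\\
V_n=(1+o(1))r_n^2 .
\end{gather*}

In case (2), \eqref{Eq:Compare} shows that $\Lambda_n(r)$ is bounded uniformly in $n$ and $r\ge1$. By \eqref{Eq:Scale} and \eqref{Eq:Claim}, $\sum_j\sigma_{n,j}(\abs x>r_n)\le2S_n(r_n)\to0$ for every sequence $r_n\to\infty$. This is tightness.
\end{proof}

\begin{proposition}\label{Prop:Converse}
Let the array be balanced and let $\nu$ be a probability measure. Suppose that $\mu_n^\pi\to\nu$ for a positive proportion of orderings, or that $\E\mu_n^\pi\to\nu$. Then $\nu=\nu_\rhd^{\gamma,\sigma}$ for some pair, and $\sum_j\Phi_{n,j}\to\Phi^{\gamma,\sigma}$.
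\end{proposition}

\begin{proof}
In the first case Proposition~\ref{Prop:Apriori} applies, after discarding finitely many $n$. In the second, choose $L_m$ with $\E\mu_n^\pi(\abs x>L_m)\le4^{-m-1}$ for all $n$. By Markov's inequality, the set $A_n$ of those $\pi$ with $\mu_n^\pi(\abs x>L_m)\le2^{-m}$ for all $m\ge1$ has probability at least $\frac34$. So the proposition applies again.

If $\Lambda_n\to\infty$ along a subsequence, then $S_n+D_n=o(V_n)$ and $V_n\to\infty$ along it. This contradicts Lemma~\ref{Lem:Balance}. So $\Lambda_n$ is bounded, $V_n\to0$, and the measures $\sum_j\sigma_{n,j}$ are bounded and tight. Hence every subsequence has a further subsequence along which $\sum_j\Phi_{n,j}\to\Phi^{\gamma,\sigma}$ for some pair. Along it, $\mu_n^\pi\to\nu_\rhd^{\gamma,\sigma}$ in probability by Proposition~\ref{Prop:Sufficient}. In either case it follows that $\nu=\nu_\rhd^{\gamma,\sigma}$. Since $\nu$ determines the pair, the whole sequence converges.
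\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Assertions (a), (b), (c) and (e) are equivalent by Theorem~\ref{Thm:Known} and Lemma~\ref{Lem:Balance}. If (c) holds, then $V_n\to0$ by the same lemma, and (d) follows from Proposition~\ref{Prop:Sufficient}. Clearly (d) implies (d$'$) and (d$''$). Each of these implies (c), by Proposition~\ref{Prop:Converse} and the uniqueness of the pair.
\end{proof}

The second step removes the assumption of balance.

\begin{proposition}\label{Prop:Necessary}
Suppose that $\mu_n^\pi\to\nu$ for a positive proportion of orderings, and that $\nu$ is not a Cauchy law. Then $V_n\to0$.
\end{proposition}

\begin{proof}
Let the convergence be uniform on sets $A_n$ with $\Prob(A_n)\ge\delta>0$. Put $F=F_\nu$ and fix $z_0\in\C^+$ with $F'(z_0)\ne1$. Suppose that $V_n\ge c>0$ along a subsequence, to which we now restrict. By Proposition~\ref{Prop:Apriori}(1),
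\begin{equation}\label{Eq:Dominate}
S_n+D_n\le CV_n .
\end{equation}
Fix an integer $N\ge2/\delta$ and put $\delta'=\delta/N^2$. Let $0<\tau<1$ be a parameter with $N\tau^2\le c/2$. All constants below are independent of $\tau$, while $n$ is taken large depending on $\tau$.

\emph{Two good orderings that differ by a rotation.}
Let $m=\lfloor\tau^2k_n/V_n\rfloor$. Since $V_n\le k_n\eps_n^2$, we have $m\to\infty$. Let $\theta(j)=j+m \pmod{k_n}$, and let $X$ be the number of $p\in\{0,\dots,N-1\}$ with $\pi\theta^p\in A_n$. Each $\pi\theta^p$ is uniform, so
\[
N\delta\le\E X\le1+N\,\Prob(X\ge2),
\]
and $\Prob(X\ge2)\ge\delta/2$. There are fewer than $N^2/2$ pairs of exponents. Using uniformity again, we find a non-random $p\in\{1,\dots,N-1\}$ such that
\begin{equation}\label{Eq:Both}
\Prob(\pi\in A_n\text{ and }\pi\theta^p\in A_n)\ge\delta' .
\end{equation}
Put $\ell=pm$. Then
\[
\frac{\tau^2}{2V_n}\le\frac\ell{k_n}\le\frac{N\tau^2}{V_n}\le\frac12 .
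\]
Let $T=F_{n,\pi(1)}\circ\dots\circ F_{n,\pi(\ell)}$, and let $Q$ be the composition of the remaining factors. Then $F_n^\pi=T\circ Q$ and $F_n^{\pi\theta^p}=Q\circ T$, so
\begin{equation}\label{Eq:Commute}
T\circ F_n^{\pi\theta^p}=F_n^\pi\circ T .
\end{equation}

\emph{The map $T$ is close to a nonzero translation.}
Let $S$ and $\Gamma$ be the quantities of Lemma~\ref{Lem:Product} for $T$, and let $\xi=\sum_{j\le\ell}\gamma_{n,\pi(j)}$. By \eqref{Eq:Dominate} and Lemma~\ref{Lem:Maximal},
\[
\E S=\frac\ell{k_n}S_n\le C\tau^2,\qquad\E\Gamma\le\frac\ell{k_n}D_n+2\Bigl(32\frac\ell{k_n}V_n\Bigr)^{1/2}\le C\tau .
\]
So there is a constant $M$ such that, with probability at least $1-\delta'/3$,
\begin{equation}\label{Eq:Small}
S\le M\tau^2,\qquad\abs\xi\le\Gamma\le M\tau .
\end{equation}
Next, $D_n^2/k_n\le\eps_nD_n=o(V_n)$, so \eqref{Eq:Variance} gives for large $n$
\[
\Var\xi=\frac{\ell(k_n-\ell)}{k_n(k_n-1)}\Bigl(V_n-\frac{D_n^2}{k_n}\Bigr)\ge\frac{\tau^2}8 .
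\]
As $\max_j\abs{\gamma_{n,j}}\to0$, Theorem~\ref{Thm:Sampling}(1) applies. It yields $\limsup_n\Prob(\abs\xi\le\eta\tau)\le3\eta$ for every $\eta>0$. Take $\eta=\delta'/10$. Then for each large $n$ there is a $\pi$ in the event \eqref{Eq:Both} which satisfies \eqref{Eq:Small} and $\abs\xi>\eta\tau$.

\emph{Conclusion.}
For this $\pi$, Lemma~\ref{Lem:Product}(ii) gives $T(z)=z-\xi+O(\tau^2)$ uniformly on compact sets. Both $F_n^\pi$ and $F_n^{\pi\theta^p}$ converge to $F$ locally uniformly. Evaluating \eqref{Eq:Commute} at $z_0$ and using $\xi=O(\tau)$, we get
\[
F(z_0)-\xi=F(z_0)-\xi F'(z_0)+O(\tau^2)+o(1)\qquad(n\to\infty).
\]
Hence $\eta\tau\abs{F'(z_0)-1}\le C\tau^2$, which is false for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Khintchine}]
(1) Cauchy laws are $\rhd$-infinitely divisible. If $\nu$ is not one, the array is balanced by Proposition~\ref{Prop:Necessary} and Lemma~\ref{Lem:Balance}. Now apply Proposition~\ref{Prop:Converse} and Theorem~\ref{Thm:Main}.

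(2) By \cite[Theorem~1.2]{SH}, there is an infinitesimal array, with rows of lengths $m_l$, whose monotone convolutions in the given order converge to $\nu$. Choose $l(n)\to\infty$ so slowly that $m_{l(n)}\le k_n$ and $1/m_{l(n)}!\ge p_n$ for large $n$. As $n$-th row take row $l(n)$ of that array, padded with copies of $\delta_0$. Let $A_n$ consist of the orderings which preserve the relative order of the original entries. Then $\Prob(A_n)=1/m_{l(n)}!$, and the copies of $\delta_0$ have no effect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Functions}]
The maps $g_{n,j}$ are the $F$-transforms of an infinitesimal array, and $V_n\le\sum_j\abs{g_{n,j}(i)-i}^2\le V_n+\eps_nS_n$. So (a) implies (c) by Propositions~\ref{Prop:Necessary} and~\ref{Prop:Converse}, and (c) implies (b) by Proposition~\ref{Prop:Sufficient}. That (b) implies (a) is trivial.
\end{proof}

\section{Limit theorems for unbalanced arrays}\label{Sec:Unbalanced}

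In this section (a) and (d) refer to the assertions of Theorem~\ref{Thm:Main}, and $v_n=\sum_jb_{n,j}^2$. We first show that the exception made for Cauchy laws in Theorem~\ref{Thm:Khintchine} cannot be removed.

\begin{example}
Let $\kappa_c$ be the Cauchy law with $F$-transform $z+c$, and let $\lambda_n\to\delta_0$ be symmetric and compactly supported. Let the $n$-th row consist of $n$ copies of $\lambda_n$, $n$ copies of $\kappa_{c/n}$, and $N$ copies of each of $\delta_{1/n}$ and $\delta_{-1/n}$. Its classical convolution is $\lambda_n^{\ast n}\ast\kappa_c$.

Fix $n$ and let $N\to\infty$. The number of masses $\delta_{\pm1/n}$ to the right of a given copy of $\lambda_n$ is uniform on $\{0,\dots,2N\}$. By Theorem~\ref{Thm:Sampling}(2), the total translation they produce tends to infinity in absolute value, in probability. Moreover $F_{\lambda_n}(z)-z\to0$ as $\abs{\Re z}\to\infty$. Going through the copies of $\lambda_n$ from right to left, we see that each of them moves the orbit of a point by $o(1)$. The other factors are translations with sum $c$. So if $N=N_n$ grows fast enough, $\mu_n^\pi\to\kappa_c$ for almost all orderings.

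For $\lambda_n=\frac12(\delta_{-1/\sqrt n}+\delta_{1/\sqrt n})$, the classical limit is a Gaussian convolved with $\kappa_c$. Thus (d) holds with limit $\kappa_c$, and (a) fails. If instead $c=0$ and $\lambda_n$ is $\kappa_{i/n}$ conditioned on $[-n,n]$, then (a) holds with limit $\kappa_i$, and (d) fails.
\end{example}

Without balance, the following remains true.

\begin{theorem}\label{Thm:Unbalanced}
Let $\{\mu_{n,j}\}$ be an infinitesimal array.
\begin{enumerate}
\item If \textup{(a)} holds, then $\mu_n^{\pi_n}\to\nu_\rhd^{\gamma,\sigma}$ for some permutations $\pi_n$.
\item If \textup{(a)} holds and $v_n\to v<\infty$, then $\mu_n^\pi$ converges in distribution to the random measure with $F$-transform $f_{0,1}$, where $(f_{0,t})$ is the Loewner chain of $(t\gamma+\sqrt v\,B_t,\ t\sigma)$ and $B$ is a standard Brownian bridge.
\item If $v_n$ is bounded and $\nu_\rhd^{\gamma,\sigma}$ is a Cauchy law, then \textup{(a)} and \textup{(d)} are equivalent.
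\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Known}, (a) is equivalent to $\sum_j\Phi_{n,j}\to\Phi^{\gamma,\sigma}$. By \eqref{Eq:b}, $v_n$ may be replaced by $V_n$.

(1) By the Steinitz lemma \cite{GS}, vectors in $\R^d$ of norm at most $\eps$ and with sum zero can be ordered so that all partial sums have norm at most $d\eps$. Let $(z_l)$ be dense in $\C^+$. Apply the lemma to the vectors $(\Phi_{n,j}(z_l))_{l\le q}\in\C^q$ with their mean subtracted, and let $q\to\infty$ slowly with $n$. This gives permutations $\pi_n$ such that, for each $l$,
\[
\sum_{j\le k_nt}\Phi_{n,\pi_n(j)}(z_l)\to t\Phi^{\gamma,\sigma}(z_l)
\]
uniformly in $t$. Since $S_n$ is bounded, \eqref{Eq:Local} makes the convergence locally uniform in $z$, and Proposition~\ref{Prop:Forward} applies.

(2) By Theorem~\ref{Thm:Sampling}(2), the processes $\sum_{j\le k_nt}\gamma_{n,\pi(j)}$ converge in distribution to $t\gamma+\sqrt v\,B_t$. By Skorokhod's theorem, we may realize the permutations and $B$ on one probability space so that this convergence is almost sure and uniform in $t$. Every subsequence has a further subsequence along which \eqref{Eq:LLN} holds almost surely for all compact sets. Along it, apply Proposition~\ref{Prop:Forward} to each sample point.

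(3) Let $\Phi^{\gamma,\sigma}=c$. If (a) holds, apply (2) along subsequences on which $v_n$ converges. Since $B_0=B_1=0$, \eqref{Eq:Loewner} gives $f_{0,1}(z)=z+c$, and (d) follows.

Conversely, let (d) hold on sets $A_n$ with $\Prob(A_n)\to1$. By Proposition~\ref{Prop:Apriori}, $\Lambda_n$ is bounded, and every subsequence has a further subsequence along which $V_n$ converges and $\sum_j\Phi_{n,j}\to\Phi^{\gamma',\sigma'}$ for some pair. A Brownian bridge stays in any neighborhood of $0$ with positive probability. So by Theorem~\ref{Thm:Sampling}(2), \eqref{Eq:LLN} and a diagonal argument, we can choose $\pi_n\in A_n$ for which the reordered array satisfies the hypothesis of Proposition~\ref{Prop:Forward} with the family $(t\gamma',t\sigma')$. Therefore $\nu_\rhd^{\gamma',\sigma'}=\nu_\rhd^{\gamma,\sigma}$, the two pairs agree, and (a) holds.
\end{proof}

\begin{remark}
When $\gamma=0$ and $\sigma$ is a positive multiple of $\delta_0$, so that the classical limit is Gaussian, equation \eqref{Eq:Loewner} in part (2) is the chordal Loewner equation driven by a multiple of the Brownian bridge. For $v=0$ one recovers the arcsine law. Discrete Loewner evolutions driven by random walks, and their convergence to the Schramm--Loewner evolution, were studied by Bauer \cite{Bauer}.
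\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} M.~Anshelevich and A.~Nguyen, \emph{Convergence of permuted products of exponentials}, arXiv:2504.02681.

\bibitem{AP} M.~Anshelevich and A.~Pritchett, \emph{Product of exponentials concentrates around the exponential of the sum}, arXiv:2207.00613.

\bibitem{AW} M.~Anshelevich and J.~D. Williams, \emph{Limit theorems for monotonic convolution and the Chernoff product formula}, Int. Math. Res. Not. IMRN (2014), no.~11, 2990--3021.

\bibitem{Bauer} R.~O. Bauer, \emph{Discrete L\"owner evolution}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{12} (2003), 433--451.

\bibitem{Bel} S.~T. Belinschi, \emph{Complex analysis methods in noncommutative probability}, Ph.D. thesis, Indiana University, 2005.

\bibitem{BP99} H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P.~Biane, Ann. of Math. (2) \textbf{149} (1999), 1023--1060.

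\bibitem{BP00} H.~Bercovici and V.~Pata, \emph{A free analogue of Hin\v{c}in's characterization of infinite divisibility}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1011--1015.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of probability measures}, first edition, Wiley, New York, 1968.

\bibitem{CG} G.~P. Chistyakov and F.~G\"otze, \emph{Limit theorems in free probability theory.~I}, Ann. Probab. \textbf{36} (2008), 54--90.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the central limit theorem for samples from a finite population}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 49--61.

\bibitem{FHS} U.~Franz, T.~Hasebe, and S.~Schlei{\ss}inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math. \textbf{552} (2020).

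\bibitem{GK} B.~V. Gnedenko and A.~N. Kolmogorov, \emph{Limit distributions for sums of independent random variables}, Addison-Wesley, 1954.

\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. \textbf{14} (1980), 125--126.

\bibitem{Hajek} J.~H\'ajek, \emph{Limiting distributions in simple random sampling from a finite population}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 361--374.

\bibitem{HH} T.~Hasebe and I.~Hotta, \emph{Additive processes on the unit circle and Loewner chains}, arXiv:2010.15194.

\bibitem{HHM} T.~Hasebe, I.~Hotta, and T.~Murayama, \emph{Additive processes on the real line and Loewner chains}, arXiv:2412.18742.

\bibitem{Mur} N.~Muraki, \emph{Monotonic convolution and monotonic L\'evy--Hin\v{c}in formula}, preprint, 2000.

\bibitem{SH} C.-X. Soong and T.~Hasebe, \emph{Khintchine's limit theorem for monotone convolutions}, arXiv:2611.11968.

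\bibitem{Wang} J.-C. Wang, \emph{Limit laws for Boolean convolutions}, Pacific J. Math. \textbf{237} (2008), 349--371.

\end{thebibliography}

\end{document}
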